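\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Lab}{\textsc{Local Labeling}}

\title{Subexponential Algorithms for Locally Checkable Problems,\\ from Mixed Domination to Two-Variable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labeling problem is locally checkable if each vertex can test its own condition by counting, up to a fixed threshold, the labels on its incident edges. We prove that all such problems are solvable in time $2^{o(n)}$ on $n$-vertex graphs and hypergraphs of bounded rank, whatever their density. This remains true with connectivity constraints and with weights on sparse parts of the solution. For polylogarithmic weights the time is $2^{O(n(\log\log n)^4/\sqrt{\log n})}$, which matches the recent algorithms for $k$-SAT, on which we rely, up to a power of $\log\log n$ in the exponent. In particular, this deterministic bound replaces the $O^*(1.912^n)$ bound for \textsc{Mixed Dominating Set}. More generally, it holds for every property definable in existential second-order logic with two first-order variables and counting quantifiers. With three variables, time $2^{n^{2-o(1)}}$ is necessary under the Satisfiability Hypothesis.
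\end{abstract}

\section{Introduction}

In \textsc{Mixed Dominating Set} we look for a smallest collection of vertices $D$ and edges $M$ such that every edge has an endpoint in $D\cup V(M)$ and every vertex outside $D\cup V(M)$ has a neighbor in $D$. Dublois, Lampis and Paschos \cite{DLP} asked whether the $O^*(2^n)$ algorithm of \cite{MPSS} can be beaten,\footnote{We use $O^*$ to omit factors polynomial in the length of the input.} and obtained $O^*(1.912^n)$. Their work belongs to a long line of research that lowers the base of the exponential for one problem at a time. The Exponential Time Hypothesis (ETH) was the reason for believing that the base could never reach $1$.

In October 2026 two preprints gave subexponential algorithms for $k$-SAT \cite{Claude,OpenAI}, refuting the ETH; see also \cite{Gaspers}. This does not immediately help with graph problems. A graph can have $n^2$ edges, and naming a matching in it takes $n\log n$ bits, while the new algorithms save only a factor of about $\sqrt{\log n}$ in the exponent. Separate arguments have therefore been found for hitting problems \cite{KPSXZ,CJZ}, for packing and covering with small sets \cite{CMZ,KKN,KPSZ}, for \textsc{Edge Dominating Set} \cite{KPSZ}, for \textsc{Hamiltonicity} \cite{KKN,DirHam}, and for the \textsc{Traveling Salesperson Problem} \cite{Gaspers,JMNW}, among others.

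For treewidth, a similar list of problem-specific algorithms was explained by a single theorem of Pilipczuk \cite{Pil}: problems that can be verified by local counting, possibly with connectivity constraints, have single-exponential algorithms. We are not aware of a corresponding theorem for subexponential time in $n$.

\subsubsection*{Our results:}
We prove such a theorem for a problem that we call \Lab\ (Definition~\ref{def:lab}). Each edge of a hypergraph of bounded rank chooses a label, and each vertex checks the labels around it by counting up to a fixed threshold. A fixed number of forests may also be required. Labels that occur a bounded number of times at one of their vertices may have integer costs, of absolute value at most $W$. We show the following.

(i) If $W\le(\log n)^{O(1)}$, then \Lab\ is solvable in time
\[
O^*\bigl(2^{O(n(\log\log n)^4/\sqrt{\log n})}\bigr).
\]
The algorithm is deterministic unless forests are required (Theorem~\ref{thm:small}).

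(ii) For arbitrary costs given in binary, it is solvable in randomized time $O^*(2^{O(n/(\log n)^\gamma)})$, where $\gamma>0$ depends only on the rank. It is also solvable deterministically in that time multiplied by $W^{O(1)}$ (Theorem~\ref{thm:large}).

(iii) The same bounds hold for every sentence of existential second-order logic whose first-order part has two variables and counting quantifiers (Theorem~\ref{thm:logic}). This covers weighted \textsc{Mixed Dominating Set}, all $(\sigma,\rho)$-domination problems with finite or cofinite sets, their connected versions, and \textsc{Steiner Tree}. With three variables the statement fails under the Satisfiability Hypothesis (Proposition~\ref{prop:three}).

Our reductions are unconditional, and the running times use the recent preprints quoted in Section~\ref{sec:pre}. We do not improve on those algorithms for $k$-SAT, which is itself a special case of \Lab.

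The closest earlier works are \cite{KKN,KPSZ}. We take from them the idea of fixing a canonical solution, listing its small parts, and extracting sparse containers from the list. Lemma~\ref{lem:freq} is their frequency argument, and the short addresses of Section~\ref{sec:small} are used for packing in \cite{KPSZ}. What we add is an exchange argument that works for all local constraints and forests at once. It replaces everything that a solution does inside a vertex set, and it uses the rank-based approach of \cite{BCKN} to limit the number of replacements. We also give a short certificate for acyclicity that can be checked by a sparse system of constraints.

\section{Preliminaries}\label{sec:pre}

Logarithms are binary and $[q]=\{1,\dots,q\}$. We fix integers $r,q\ge1$, $d\ge2$, $c\ge0$ and sets $Q_1,\dots,Q_c\subseteq[q]$. Hidden constants may depend on these. The elements of $[q]$ are \emph{colors}, and the vectors in $\{0,\dots,d\}^q$ are \emph{profiles}.

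\begin{definition}\label{def:lab}
An instance of \Lab\ has a set $V$ of $n$ vertices and a list of edges, each consisting of between $1$ and $r$ vertices. Parallel edges are allowed. Each vertex $v$ has a set $A_v$ of accepted profiles, and each edge has its own set of labels. A label $\lambda$ of an edge $e$ has an integer cost $w(\lambda)$ and gives a color $\lambda(v)$ to every $v\in e$. If $\lambda(v)\in Q_j$, the label also specifies a \emph{$j$-arc} from $v$ to a vertex of $e$. We require that:
\begin{enumerate}
\item[(a)] $\sum_{a\in Q_j}\pi_a\le1$ for every $j\in[c]$ and every accepted profile $\pi$;
\item[(b)] each label $\lambda$ of nonzero cost has a designated \emph{owner}, a vertex $v$ of its edge such that $\pi_{\lambda(v)}<d$ for all $\pi\in A_v$.
\end{enumerate}
For a set $F$ of labels, the profile $\pi_F(v)$ has in coordinate $a$ the minimum of $d$ and the number of labels of $F$ that give $v$ the color $a$. We call $F$ \emph{acyclic} if, for each $j$, its $j$-arcs contain no directed cycle. A \emph{solution} is an acyclic set $F$ with exactly one label from each edge, such that $\pi_F(v)\in A_v$ for all $v$. The task is to compute the minimum cost $w(F)=\sum_{\lambda\in F}w(\lambda)$ of a solution, or to report that none exists.
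\end{definition}

By (a), at most one $j$-arc of a solution leaves each vertex, so the $j$-arcs form a rooted forest. The state of a vertex, and a cost for that state, can be placed on an edge of size one.

A solution labels every edge, but most of its labels carry no information. Let $X\subseteq V$, and let $\sigma$ assign an accepted profile to every vertex of $X$. A label $\lambda$ of an edge $e\subseteq X$ is \emph{free} if $\sigma(v)_{\lambda(v)}=d$ for all $v\in e$. By (a) and (b), a free label has no arcs and costs nothing. A set of labels is \emph{consistent} with $(X,\sigma)$ if its labels belong to distinct edges inside $X$, and every other edge inside $X$ has a free label.

\begin{definition}
A \emph{witness} is a pair $(\tau,F)$, where $\tau(v)\in A_v$ for every $v\in V$, and $F$ is an acyclic set of labels that is consistent with $(V,\tau)$ and satisfies $\pi_F=\tau$.
\end{definition}

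Number the labels $1,2,\dots$, and let $i(\lambda)$ be the number of $\lambda$. We order sets of labels by comparing the triples
\[
\Bigl(w(F),\ |F|,\ \sum_{\lambda\in F}2^{i(\lambda)}\Bigr)
\]
lexicographically. This order is total, and it is preserved when the same disjoint set is added to both sides. If a witness exists, let $(\tau^*,F^*)$ be the one whose label set comes first. We write $F^*[X]$ for the labels of $F^*$ on edges inside $X$.

\begin{lemma}\label{lem:witness}
Solutions and witnesses attain the same costs. Moreover, $|F^*[X]|\le qd|X|$ for all $X\subseteq V$.
\end{lemma}

\begin{proof}
A solution $F$ gives the witness $(\pi_F,F)$. Conversely, adding a free label on each unlabeled edge of a witness changes no profile, arc or cost, and produces a solution.

Let $\lambda\in F^*$, and suppose that each vertex $v$ of its edge receives the color $\lambda(v)$ from more than $d$ labels of $F^*$. Then $\lambda$ is free, and deleting it leaves a witness with the same cost and fewer labels, which is impossible. So we can charge $\lambda$ to a pair $(v,\lambda(v))$ such that $v$ lies on its edge and receives this color at most $d$ times. Each vertex is charged at most $qd$ times.
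\end{proof}

We now state the known results that we use.

\begin{lemma}[{\cite[Theorem 1]{Claude}; see \cite[Section 1.3]{KPSZ}}]\label{lem:sat}
The satisfying assignments of a CNF formula with $N$ variables and clauses of width at most $k$ can be counted deterministically in time $O^*(2^{O(k^2N\log\log N/\sqrt{\log N})})$. The hidden constants do not depend on $k$.
\end{lemma}

A Boolean constraint satisfaction problem (CSP) is \emph{$L$-sparse} if it has at most $L$ variables, the arities of its constraints sum to at most $L$, and each constraint has arity at most $L^{9/10}$ and can be evaluated in time $L^{O(1)}$.

\begin{lemma}\label{lem:csp}
Consider an $L$-sparse CSP whose variables have integer weights of absolute value at most $W$. The minimum weight of a satisfying assignment can be computed
\begin{enumerate}
\item[(a)] with constant probability, together with such an assignment, in time $2^{O(L\log\log L/(\log L)^{1/18})}(\log(W+2))^{O(1)}$ \cite[Theorem 1.1]{JMNW};
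\item[(b)] deterministically in time $2^{O(L/\sqrt{\log L})}(W+1)^{O(1)}$ \cite[Theorem 27]{Gaspers}.
\end{enumerate}
\end{lemma}

Negative weights are removed by complementing variables. The theorem behind (b) evaluates a sum of products of constraints over any commutative ring with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations, where $L$ is the total arity and $B$ the largest arity. To obtain (b), work in $\mathbb Z[z]/(2^{L+1},z^{LW+1})$ and give each true variable of weight $i$ a factor $z^i$.

\begin{lemma}[Sparsification lemma \cite{IPZ,CIP}]\label{lem:ipz}
Fix $r$. Given an $r$-CNF formula on $N$ variables and $0<\varepsilon\le1/2$, one can write it, in time $2^{\varepsilon N}(N/\varepsilon)^{O(1)}$, as a disjunction of at most $2^{\varepsilon N}$ $r$-CNF formulas, each with $N(1/\varepsilon)^{O(1)}$ clauses.
\end{lemma}

\begin{lemma}[{\cite{IKOS,VV}; see \cite[Lemmas 2.8 and 2.9]{JMNW}}]\label{lem:hash}
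One can sample in polynomial time a circuit of size $O(N)$ computing a map $H:\{0,1\}^N\to\{0,1\}^{N+2}$ with the following property. For every $\mathcal A\subseteq\{0,1\}^N$ with $2^i\le|\mathcal A|<2^{i+1}$, with probability at least $1/8$ exactly one $x\in\mathcal A$ has the first $i+2$ bits of $H(x)$ equal to zero.
\end{lemma}

\section{Sparsification}\label{sec:sparse}

The goal of this section is to list a few small sets of labels, one of which contains $F^*$. We first show that $F^*[X]$ has only $2^{O(|X|)}$ possibilities, although the edges inside $X$ may support $2^{\Theta(|X|\log|X|)}$ sparse sets of labels. We then compute these possibilities for all small sets $X$. Finally, we use them to predict the rest of $F^*$.

Fix an integer $2\le b\le n$ and let $t=\lceil n/b\rceil$. Statements about $F^*$ assume that a witness exists.

\medskip\noindent\textbf{Step 1:} Bound the number of possibilities for $F^*[X]$.

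A \emph{piece} for $(X,\sigma)$ is a set $P$ of at most $qd|X|$ labels that is consistent with $(X,\sigma)$ and has, for each $j$, at most one $j$-arc leaving each vertex. For $S,S'\subseteq X$, put $\varphi_j(P;S,S')=1$ if every vertex of $S$ is the tail of a $j$-arc of $P$ and these arcs map $S$ bijectively onto $S'$. Otherwise put $\varphi_j(P;S,S')=0$.

We associate with $P$ a vector $\Phi(P)$ over $\mathbb F_2$. Its coordinates are indexed by an assignment $\pi$ of profiles to $X$ and by $2c$ subsets of $X$:
\[
\Phi(P)[\pi,S_1,S_1',\dots,S_c,S_c']=[\,\pi_P|_X=\pi\,]\prod_{j=1}^c\varphi_j(P;S_j,S_j').
\]
Here $[\cdot]$ is $1$ if the statement holds and $0$ otherwise. There are $C_0^{|X|}$ coordinates, where $C_0=(d+1)^q4^c$.

\begin{lemma}\label{lem:exchange}
For every $X\subseteq V$, the set $P^*=F^*[X]$ is a piece for $(X,\tau^*|_X)$. The vector $\Phi(P^*)$ is not in the span of the vectors of the pieces for $(X,\tau^*|_X)$ that precede $P^*$.
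\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:witness} and the definition of a witness. Let $O=F^*\setminus P^*$, and call a piece $P$ \emph{compatible} if $\pi_P=\pi_{P^*}$.

Let $P$ be compatible. No label of $O$ lies on an edge inside $X$, so $O\cup P$ is consistent with $(V,\tau^*)$. Counts truncated at $d$ determine their truncated sum, so $\pi_{O\cup P}=\tau^*$. In particular, at most one $j$-arc of $O\cup P$ leaves each vertex. Thus $(\tau^*,O\cup P)$ is a witness exactly when $O\cup P$ is acyclic.

Call a set of arcs \emph{balanced} if every vertex has equal in-degree and out-degree in it. If the $j$-arcs of $O\cup P$ contain $\kappa_j$ cycles, they have $2^{\kappa_j}$ balanced subsets, namely the unions of these cycles. Let $\beta_j(S,S')$ be the number of sets $Y$ of $j$-arcs of $O$ with
\[
\mathrm{out}_Y(v)+[v\in S]=\mathrm{in}_Y(v)+[v\in S']\qquad\text{for all }v\in V.
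\]
This number does not depend on $P$. In a balanced set the arcs of $P$ have distinct heads, and they are determined by their set $S$ of tails. Hence
\[
2^{\kappa_j}=\sum_{S,S'\subseteq X}\varphi_j(P;S,S')\,\beta_j(S,S').
\]
Multiply these identities over $j$ and reduce modulo $2$. It follows that the linear form
\[
\ell(\Phi)=\sum_{S_1,S_1',\dots,S_c,S_c'}\Phi[\pi_{P^*}|_X,S_1,S_1',\dots,S_c,S_c']\prod_{j=1}^c\beta_j(S_j,S_j')
\]
equals $1$ on $\Phi(P)$ exactly when $P$ is compatible and $(\tau^*,O\cup P)$ is a witness.

We have $\ell(\Phi(P^*))=1$. If $\Phi(P^*)$ were a sum of vectors of earlier pieces, one of those pieces $P$ would satisfy $\ell(\Phi(P))=1$. Then $O\cup P$ would be the label set of a witness and would precede $F^*$, a contradiction.
\end{proof}

\noindent\textbf{Step 2:} List the small subsets of $F^*$.

\begin{lemma}\label{lem:list}
There is an integer constant $C_1\ge2$ with the following property. In time $O^*(2^{O(t\log b)})$ we can compute a family $\mathcal L$ of at most $(C_1b^r)^t$ sets, each of at most $t$ labels, that contains every subset of $F^*$ of size at most $t$.
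\end{lemma}

\begin{proof}
For all pairs $(X,\sigma)$ with $|X|\le rt$, in order of increasing $|X|$, we compute a family $\mathcal R(X,\sigma)$ of pieces. For $X=\emptyset$ it is $\{\emptyset\}$. Otherwise, the \emph{candidates} are the pieces for $(X,\sigma)$ of the form $P'\cup P''$ where, for some $v\in X$,
\begin{itemize}
\item $P'\in\mathcal R(X\setminus\{v\},\sigma|_{X\setminus\{v\}})$, and
\item $P''$ consists of at most $rqd$ labels on edges $e$ with $v\in e\subseteq X$.
\end{itemize}
We scan the candidates in increasing order and keep one if its vector is not in the span of those already kept. Thus $|\mathcal R(X,\sigma)|\le C_0^{|X|}$, and Gaussian elimination computes this family in time $O^*(2^{O(|X|)})$.

We prove by induction that $F^*[X]\in\mathcal R(X,\tau^*|_X)$. By Lemma~\ref{lem:witness} and averaging, some $v\in X$ lies on the edges of at most $rqd$ labels of $F^*[X]$. The other labels form $F^*[X\setminus\{v\}]$. So $F^*[X]$ is a candidate, and it is kept by Lemma~\ref{lem:exchange}.

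Let $\mathcal L$ consist of all subsets of size at most $t$ of all kept pieces. A set of at most $t$ labels of $F^*$ lies in $F^*[X]$ for some $X$ with $|X|\le rt$, so it belongs to $\mathcal L$. The number of sets $X$ is at most
\[
\sum_{i\le rt}\binom ni\le b^{rt}(1+1/b)^n\le b^{rt}e^t.
\]
For each $X$ there are $2^{O(t)}$ assignments $\sigma$, and for each $\sigma$ there are $2^{O(t)}$ kept pieces. Each piece has at most $2^{qdrt}$ subsets. This gives both bounds.
\end{proof}

\noindent\textbf{Step 3:} Extract the containers.

Let $D=C_1b^r$. For a set $Z$ of labels, let $\nu(Z)$ be the number of members of $\mathcal L$ that contain $Z$. For $Z\in\mathcal L$ define
\[
K_Z=\{\lambda:\nu(Z\cup\{\lambda\})\ge\nu(Z)/D\}.
\]

\begin{lemma}[after \cite{KKN,KPSZ}]\label{lem:freq}
Each $K_Z$ has at most $tD$ labels, and one of these sets contains $F^*$.
\end{lemma}

\begin{proof}
The $\nu(Z)$ members that contain $Z$ have at most $t\nu(Z)$ labels in total, counted with repetition. This proves the size bound.

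Start with $Z=\emptyset$. While $|Z|<t$ and some $\lambda\in F^*$ is missing from $K_Z$, add $\lambda$ to $Z$. The set $Z$ stays in $\mathcal L$ by Lemma~\ref{lem:list}. Since $Z\subseteq K_Z$, each added label is new, and each addition divides $\nu(Z)$ by more than $D$. After $t$ additions we would have $1\le\nu(Z)<|\mathcal L|/D^t\le1$. So the process stops earlier, with $F^*\subseteq K_Z$.
\end{proof}

The three steps together give the following theorem.

\begin{theorem}\label{thm:sparse}
For $2\le b\le n$, a deterministic algorithm running in time $O^*(2^{O((n/b)\log b)})$ lists $2^{O((n/b)\log b)}$ sets of $O(nb^r)$ labels each. If the instance has a solution, one of these sets contains $F^*$.
\end{theorem}

The edges without a label in the chosen set cannot be deleted, because each of them must still have a free label. The next two sections deal with these edges in different ways.

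\section{Exact Algorithm}\label{sec:small}

In this section $W\le(\log n)^{O(1)}$. After Theorem~\ref{thm:sparse}, almost every vertex can describe its part of the witness with $O(\log\log n)$ bits. We guess the descriptions of the remaining vertices and pass everything else to Lemma~\ref{lem:sat}.

\medskip\noindent\textbf{Step 1:} Let each vertex describe its own labels.

Apply Theorem~\ref{thm:sparse} with $b=\lceil\log n\rceil$, and consider each listed set $K$ in turn. Let $K(v)$ be the set of labels of $K$ on edges containing $v$. A \emph{choice} at $v$ consists of a profile $\tau(v)\in A_v$ and a set $J_v\subseteq K(v)$ that, for each color $a$, has exactly $\tau(v)_a$ labels giving $v$ the color $a$. We say that $v$ \emph{names} the labels of $J_v$.

A system of choices, one at each vertex, is \emph{valid} if every edge $e$ satisfies the following conditions.
\begin{enumerate}
\item[(V1)] At most one label of $e$ is named.
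\item[(V2)] If no label of $e$ is named, then $e$ has a free label under $\tau$.
\item[(V3)] If a label $\lambda$ of $e$ is named, then every $v\in e$ with $\tau(v)_{\lambda(v)}<d$ names it.
\end{enumerate}
The cost and the arcs of the system are those of $F=\bigcup_vJ_v$.

\begin{lemma}\label{lem:choices}
In a valid system, every label of $F$ with nonzero cost is named by its owner, and the label of every arc is named by the tail of that arc. A valid acyclic system gives a witness $(\tau,F)$. If $F^*\subseteq K$, some valid acyclic system has cost $w(F^*)$.
\end{lemma}

\begin{proof}
The first claim follows from (V3) and requirements (a) and (b) of Definition~\ref{def:lab}. Conditions (V1) and (V2) say that $F$ is consistent with $(V,\tau)$. If $\tau(v)_a<d$, then by (V3) the vertex $v$ names all labels of $F$ that give it the color $a$, so there are exactly $\tau(v)_a$ of them. If $\tau(v)_a=d$, there are at least $d$. Hence $\pi_F=\tau$.

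For the last claim, take $\tau=\tau^*$ and choose each $J_v$ inside $F^*$. Condition (V1) is immediate. If $v$ lies on the edge of $\lambda\in F^*$ and does not name $\lambda$, then $\tau(v)_{\lambda(v)}=d$. This proves (V3). It also shows that the unnamed labels of $F^*$ are free, which gives (V2) and the equality of costs. Finally, $F\subseteq F^*$ is acyclic.
\end{proof}

\noindent\textbf{Step 2:} Write a formula with few variables.

Call $v$ \emph{heavy} if $|K(v)|>(\log n)^{r+2}$, and \emph{light} otherwise. Since $|K|=O(n(\log n)^r)$, there are $O(n/\log^2n)$ heavy vertices. Each has $n^{O(1)}$ choices, so we try all $2^{O(n/\log n)}$ combinations of their choices.

A light vertex has $(\log n)^{O(1)}$ choices. We encode the index of its choice with $O(\log\log n)$ variables and forbid unused indices. Conditions (V1)--(V3) for an edge depend on at most $r$ indices, so they can be written with clauses of width $O(\log\log n)$.

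By Lemma~\ref{lem:choices}, the cost is a sum over vertices of the costs of the labels that they name and own. After adding $qdW$, each summand is a nonnegative integer with $O(\log\log n)$ bits. We define these bits from the index by further clauses of width $O(\log\log n)$. A binary tree of adders sums the $n$ numbers with
\[
\sum_{i=1}^{\lceil\log n\rceil}\lceil n/2^i\rceil\cdot O(i+\log\log n)=O(n\log\log n)
\]
gates. We compare the total cost with a threshold $T$, and introduce a variable and defining clauses for each gate.

The resulting formula $\Psi_T$ has $N=O(n\log\log n)$ variables and width $O(\log\log n)$. Its satisfying assignments correspond bijectively to the valid systems of cost at most $T$ that extend our guess.

\medskip\noindent\textbf{Step 3:} Cancel the systems that contain cycles.

This step is needed only if $c>0$. It uses cancellation modulo $2$, as in Cut\&Count \cite{CC}. For each $j\in[c]$ and $v\in V$, add a variable $z_{j,v}$, and impose two conditions:
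\begin{itemize}
\item if $z_{j,v}=1$, then a $j$-arc $(v,u)$ leaves $v$, and $z_{j,u}=1$;
\item if $z_{j,v}=z_{j,v'}=1$ and $v\ne v'$, then the $j$-arcs leaving $v$ and $v'$ have different heads.
\end{itemize}
The choice at $v$ determines the arcs leaving $v$, so these conditions need only clauses of width $O(\log\log n)$. They say that the $j$-arcs permute the set $\{v:z_{j,v}=1\}$, that is, this set is a union of cycles. A system with $\kappa$ cycles in total therefore has $2^\kappa$ extensions to the new variables.

Sample $H$ by Lemma~\ref{lem:hash} and apply it to the $N$ variables of $\Psi_T$. For $0\le i\le N$, let $\Psi_{T,i}$ be the formula that also requires the first $i+2$ output bits to be zero. It still has $O(n\log\log n)$ variables.

\begin{lemma}\label{lem:parity}
If some $\Psi_{T,i}$ has an odd number of satisfying assignments, then $\Psi_T$ has a satisfying assignment whose system is acyclic. If $\Psi_T$ has such an assignment, then some $\Psi_{T,i}$ has an odd number of satisfying assignments with probability at least $1/8$.
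\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of satisfying assignments of $\Psi_T$ with acyclic systems. Modulo $2$, the number of satisfying assignments of $\Psi_{T,i}$ is the number of elements of $\mathcal A$ that pass the hash test. Now apply Lemma~\ref{lem:hash}.
\end{proof}

\begin{theorem}\label{thm:small}
If $W\le(\log n)^{O(1)}$, then \Lab\ can be solved in time $O^*(2^{O(n(\log\log n)^4/\sqrt{\log n})})$. The algorithm is deterministic if $c=0$, and otherwise is correct with probability at least $2/3$.
\end{theorem}

\begin{proof}
We try every set $K$, every combination of heavy choices, and every integer $T$ with $|T|\le qdWn$. If $c=0$ we test $\Psi_T$ for satisfiability. Otherwise we perform the test of Lemma~\ref{lem:parity} nine times. We output the least accepted $T$, or report that there is no solution if none is accepted.

By Lemmas~\ref{lem:witness}, \ref{lem:choices} and \ref{lem:parity}, an accepted $T$ is never below the optimum. By Theorem~\ref{thm:sparse}, some branch contains an optimal system. That branch accepts the optimum, with probability at least $1-(7/8)^9>2/3$ when $c>0$.

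There are $2^{O(n\log\log n/\log n)}$ branches. Each makes polynomially many calls to Lemma~\ref{lem:sat}, with width $O(\log\log n)$ and $O(n\log\log n)$ variables. These calls dominate the running time.
\end{proof}

\section{Arbitrary Costs}\label{sec:large}

Large costs do not fit into a formula with so few variables, so we turn to Lemma~\ref{lem:csp}. Since it minimizes over satisfying assignments, cycles can no longer be cancelled and must be excluded by constraints. The obvious certificate, which gives each vertex its depth, takes $n\log n$ bits and is too long. We shorten it by pointer jumping \cite{Wyllie}: each round halves the number of pointers and doubles their length. A reduction to sparse CSPs for the case of Hamiltonian cycles appears in \cite{KKN}.

A \emph{switching graph} has $N$ nodes and an additional sink $\bot$. Each node $v$ has a Boolean control variable $x_v$ and two successors $g_0(v),g_1(v)$, which may coincide or equal $\bot$. Nodes may share control variables. Each node other than $\bot$ is a successor of at most two nodes. An assignment $x$ defines the map $f(v)=g_{x_v}(v)$.

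\begin{lemma}\label{lem:acyclic}
Given a switching graph with $N$ sufficiently large, we can list in time $2^{O(N^{0.7})}$ a family of CSPs on the control variables and on new variables. Each has total arity $O(N\log\log N)$, and its constraints have arity at most $N^{0.9}$ and can be evaluated in polynomial time. An assignment $x$ extends to a satisfying assignment of one of these CSPs if and only if $f$ has no cycle.
\end{lemma}

\begin{proof}
Let $h=\lfloor\log(0.1\log N)\rfloor$. A binary word describes a walk from a node $v$, in which the walk stays at $\bot$ once it gets there.

\smallskip\noindent\emph{The certificate.}
A \emph{record} of level $i<h$ is a tuple $(v,\alpha,\alpha',\epsilon)$, where $v$ is a node, $\alpha$ and $\alpha'$ are words of length $2^i$, and $\epsilon\in\{0,1\}$ is a flag. A record of level $h$ is a tuple $(v,\alpha,\rho,\rho')$, where $\alpha$ has length $2^h$ and $\rho,\rho'\in[N]$. In both cases we call $\alpha$ the \emph{word} of the record. Its \emph{target} is the end of the walk from $v$ along $\alpha$. At level $h$ we call $\rho$ its \emph{rank}.

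A \emph{certificate} is a set of records, at most one for each node and level, that satisfies the following conditions.
\begin{enumerate}
\item[(C1)] Every node $v$ has a record of level $0$, with word $x_v$.
\item[(C2)] If $(v,\alpha,\alpha',\epsilon)$ has level $i<h$ and target $u\ne\bot$, then $u$ has a record of level $i$ with word $\alpha'$. At least one of the two records has flag $1$.
\item[(C3)] For $i<h$, a node has a record of level $i+1$ exactly when it has a record $(v,\alpha,\alpha',1)$ of level $i$. Its word at level $i+1$ is then $\alpha\alpha'$.
\item[(C4)] If $(v,\alpha,\rho,\rho')$ has level $h$ and target $u\ne\bot$, then $u$ has a record of level $h$ with rank $\rho'$, and $\rho'<\rho$.
\end{enumerate}

Suppose that $f$ has a cycle and that a certificate exists. By induction on $i$, using (C1)--(C3), some node of the cycle has a record of level $i$, and the word of each such record describes the next $2^i$ steps of $f$. Following targets at level $h$ then stays on the cycle forever while the ranks strictly decrease. This is impossible.

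Conversely, suppose that $f$ has no cycle, and let $\delta(v)\in[N]$ be the number of steps from $v$ to $\bot$. Let $V_0$ contain all nodes. Given a set $V_i$ consisting of the nodes with $\delta(v)$ in one residue class modulo $2^i$, split it by the residue modulo $2^{i+1}$ and let $V_{i+1}$ be the smaller part. Then $|V_i|\le N/2^i$.

Give each $v\in V_i$ a record of level $i$. Its word describes the next $2^i$ steps of $f$, padded with zeros after $\bot$. For $i<h$, the word $\alpha'$ describes the following $2^i$ steps in the same way, and the flag indicates membership in $V_{i+1}$. At level $h$, let $\rho=\delta(v)$ and let $\rho'$ be the value of $\delta$ at the target, or $1$ if the target is $\bot$. A target $u\ne\bot$ at level $i$ satisfies $\delta(u)=\delta(v)-2^i$. Hence $u\in V_i$, and for $i<h$ exactly one of $u,v$ is in $V_{i+1}$. All four conditions hold.

\smallskip\noindent\emph{The encoding.}
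Partition the nodes into $p\le\lceil N^{0.3}\rceil$ blocks of at most $\lceil N^{0.7}\rceil$ nodes. The \emph{bundle} $(i,A,B)$ consists of all possible records of level $i$ with node in block $A$ and target in block $B$. Records with target $\bot$ are placed in $(i,A,A)$. Let $U_{iAB}$ be the size of this bundle, which is polynomial in $N$.

We guess the number $m_{iAB}$ of records that the certificate takes from each bundle. We consider only guesses with
\[
\sum_{A,B}m_{iAB}\le\frac N{2^i}
\qquad\text{and}\qquad
\sum_B(m_{iAB}+m_{iBA})\le3\lceil N^{0.7}\rceil N^{0.1}
\]
for all $i$ and $A$. The certificate constructed above meets these bounds, because at most $2^{2^i}\le N^{0.1}$ nodes have a walk of length $2^i$ to a given node. There are at most $(N+1)^{(h+1)p^2}=2^{O(N^{0.7})}$ guesses.

For a fixed guess, represent the subset taken from each bundle by its lexicographic index, using $\lceil\log\binom{U_{iAB}}{m_{iAB}}\rceil$ new variables. The subset can be recovered from the index in polynomial time.

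Each block has one constraint. It reads the control variables of its nodes and the indices of all bundles that start or end in the block. It rejects indices that are out of range and checks that each of its nodes has at most one record per level. It checks (C1) and (C3) for its nodes, and (C2) and (C4) for the records whose targets it contains. Together these constraints check exactly the definition of a certificate. Each has arity $O((h+1)N^{0.8}\log N)\le N^{0.9}$.

It remains to bound the total arity. The number $U_i$ of possible records of level $i$ is $2N\cdot4^{2^i}$ for $i<h$, and $N^32^{2^h}$ for $i=h$. Since $2^h=\Theta(\log N)$, in both cases $\log(eU_i2^i/N)=O(2^i)$. So the indices of level $i$ use at most
\[
p^2+\log\prod_{A,B}\binom{U_{iAB}}{m_{iAB}}
\le p^2+\log\binom{U_i}{\sum_{A,B}m_{iAB}}
\le p^2+\frac N{2^i}\log\frac{eU_i2^i}{N}=O(N)
\]
variables. Each is read by at most two constraints, and there are $O(\log\log N)$ levels.
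\end{proof}

\begin{theorem}\label{thm:large}
There is $\gamma=\gamma(r)>0$ such that \Lab\ with costs given in binary can be solved, with probability at least $2/3$, in time $O^*(2^{O(n/(\log n)^\gamma)})$. It can also be solved deterministically in this time multiplied by $(W+1)^{O(1)}$.
\end{theorem}

\begin{proof}
Let $b\le\log n$ be a parameter chosen below. For each set $K$ given by Theorem~\ref{thm:sparse}, we describe the witnesses $(\tau,F)$ with $F\subseteq K$. We use a variable $x_\lambda$ of weight $w(\lambda)$ for each $\lambda\in K$, and a variable $y_{v,\pi}$ for each $v\in V$ and $\pi\in A_v$. All variables other than the $x_\lambda$ have weight zero.

An edge with no label in $K$ must have a free label. For each assignment of accepted profiles to its vertices under which it has none, we write a clause of width at most $r$ that forbids the assignment. These clauses form an $r$-CNF formula on the $O(n)$ variables $y_{v,\pi}$. Lemma~\ref{lem:ipz}, with $\varepsilon=1/b$, replaces it by $2^{O(n/b)}$ formulas with $nb^{O(1)}$ clauses each. We try all of them.

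Three further local conditions are needed: each vertex has exactly one profile, the consistency conditions hold on the edges that have labels in $K$, and $\pi_F=\tau$. A circuit with $O(n+|K|)$ gates of bounded fan-in tests these, because a counter truncated at $d$ needs a constant number of gates per label. We add a variable and a constraint for each gate and require the output to be true.

For each $j\in[c]$ we express acyclicity with a switching graph. Every $j$-arc $a$ of a label $\lambda\in K$ gives two nodes $a^-$ and $a^+$, both controlled by $x_\lambda$. For each vertex $v$, arrange in a sequence the nodes $a^+$ of the arcs entering $v$, followed by the nodes $a^-$ of the arcs leaving $v$. Let $g_0$ move to the next node of this sequence, or to $\bot$ from the last. Put $g_1(a^-)=a^+$ and $g_1(a^+)=g_0(a^+)$. Each node is a successor of at most two nodes. Since at most one selected $j$-arc leaves each vertex, $f$ has a cycle exactly when the selected $j$-arcs do.

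The switching graph has $O(nb^r)$ nodes, and we pad it with isolated nodes to at least $n$. We add the constraints of Lemma~\ref{lem:acyclic}, trying every member of its list for each $j$.

We obtain $2^{O((n/b)\log b)}$ CSPs. Each is $L$-sparse for some $L=\Theta(nb^C\log\log n)$, where $C\ge r$ depends only on $r$. Every satisfying assignment gives a witness whose cost is the weight of the assignment, and $(\tau^*,F^*)$ arises in this way.

Choose $b=\lceil(\log n)^\eta\rceil$ with $\eta=1/(20(C+1))$. Then
\[
\frac{L\log\log L}{(\log L)^{1/18}}=O(n/b).
\]
We solve every CSP with Lemma~\ref{lem:csp} and return the best value. In the randomized case we check the returned assignments and repeat a constant number of times; only a CSP containing $(\tau^*,F^*)$ needs to be solved correctly. The theorem follows with $\gamma=\eta/2$.
\end{proof}

\section{Logic and Domination}\label{sec:logic}

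The logic $\mathrm C^2$ is first-order logic with equality, two variable names $x,y$, and counting quantifiers $\exists^{\ge m}$. We consider a fixed sentence
\[
\exists R_1\cdots\exists R_s\ \psi,\qquad\psi\in\mathrm C^2,
\]
over any finite relational signature. Some of the binary relations $R_i$ may be declared \emph{bounded}, meaning that their out-degree is at most a fixed constant. Those with bound $1$ may also be required to be acyclic. The input is a structure with $n$ elements, together with integer weights on the possible tuples of the unary and the bounded relations $R_i$. We seek the minimum total weight of relations $R_1,\dots,R_s$ that satisfy all these requirements.

The translation below follows the known description of $\mathrm C^2$ by degree constraints in edge-colored complete graphs \cite{KT}.

\begin{theorem}\label{thm:logic}
For every fixed sentence, this problem can be solved within the bounds of Theorems~\ref{thm:small} and~\ref{thm:large}, where $c$ is the number of relations required to be acyclic.
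\end{theorem}

\begin{proof}
Write every quantifier in the form $\exists^{\ge m}$. For each subformula $\theta$ that begins with a quantifier, add a unary predicate $P_\theta$. We intend $P_\theta(u)$ to mean that $\theta$ holds when $u$ is assigned to the variable not bound by this quantifier. Let $d\ge2$ exceed all counting thresholds and degree bounds.

The edges are all sets of one or two elements. A label of an edge $e$ is an interpretation of all relations, including the $R_i$ and the $P_\theta$, on the set $e$ that agrees with the input structure. It gives $u\in e$ as color the isomorphism type of this small structure with $u$ distinguished. There are only constantly many such types.

We accept a profile at $u$ if it passes the following tests.
\begin{itemize}
\item Exactly one one-element type occurs, it occurs once, and all two-element types that occur agree with it on the distinguished element.
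\item The degree bounds hold at $u$.
\item For $\theta=\exists^{\ge m}y\,\beta$, the predicate $P_\theta$ holds at $u$ exactly when at least $m$ elements $v$ satisfy $\beta(u,v)$. Here the outermost quantified subformulas of $\beta$ are replaced by their predicates. The same is required with $x$ and $y$ exchanged.
\item The sentence $\psi$ is true when its outermost quantified subformulas $\theta$ are replaced by $P_\theta(u)$.
\end{itemize}
The profile determines the outcome of these tests: it counts the elements $v\ne u$ of each type up to $d$, and the one-element type accounts for $v=u$.

By the first test, the labels of a solution fit together into relations on the whole universe. Tuples with three distinct elements are irrelevant to $\psi$. Induction on $\theta$ shows that each $P_\theta$ has its intended meaning. Hence the solutions correspond to the relations $R_i$ that satisfy $\psi$ and the degree bounds.

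Charge each weighted tuple to the edge formed by its elements. A one-element edge is owned by its element. A two-element label of nonzero cost contains a pair $(u,v)$ of a bounded relation, and $u$ is a valid owner. For the $j$-th acyclic relation, let $Q_j$ contain the two-element types in which the distinguished element points to the other, and the one-element types with a loop. The corresponding pairs are the $j$-arcs. This is an instance of \Lab\ with $r=2$.
\end{proof}

\begin{corollary}\label{cor:mds}
\textsc{Mixed Dominating Set} can be solved deterministically in time $2^{O(n(\log\log n)^4/\sqrt{\log n})}$. With nonnegative integer weights on vertices and edges, given in binary, it can be solved in randomized time $O^*(2^{o(n)})$.
\end{corollary}

\begin{proof}
Some optimal solution has an edge set $M$ that is inclusion-minimal among those with the same endpoints. Every edge of this $M$ has an endpoint that lies on no other edge of $M$. Orient the edge away from that endpoint, so that $M$ has out-degree at most one. We quantify unary relations $D,P$ and a bounded relation $M$, put the weights on $D$ and $M$, and take the conjunction of
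\begin{align*}
&\forall x\forall y\,\bigl(M(x,y)\to E(x,y)\bigr),\\
&\forall x\,\bigl(P(x)\leftrightarrow\exists y\,(M(x,y)\vee M(y,x))\bigr),\\
&\forall x\forall y\,\bigl(E(x,y)\to D(x)\vee P(x)\vee D(y)\vee P(y)\bigr),\\
&\forall x\,\bigl(D(x)\vee P(x)\vee\exists y\,(E(x,y)\wedge D(y))\bigr).
\end{align*}
Every model gives a mixed dominating set of at most the same weight, and the oriented optimal solution is a model. Apply Theorem~\ref{thm:logic} with $c=0$.
\end{proof}

Many other problems have equally short descriptions. Counting quantifiers express $(\sigma,\rho)$-domination and degree-constrained factors whenever the sets of allowed numbers are fixed and finite or cofinite. A set $S$ is connected exactly when some acyclic relation of out-degree at most one uses only edges inside $S$ and leaves at most one element of $S$ without an outgoing pair. This gives the connected versions of the domination problems and, with weights on the relation, \textsc{Steiner Tree} and spanning trees of bounded degree. Requiring that every edge inside $S$ appear in an acyclic relation of out-degree at most one, in either direction, gives \textsc{Feedback Vertex Set}.

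The number of variables in Theorem~\ref{thm:logic} cannot be increased under the Satisfiability Hypothesis \cite{SH}. This hypothesis says that, for every $\varepsilon>0$, 3-SAT with $m$ clauses cannot be solved in time $2^{O(m^{1-\varepsilon})}$. The algorithms of \cite{Claude,OpenAI} do not contradict it.

\begin{proposition}\label{prop:three}
There is an existential second-order sentence with three first-order variables that, under the Satisfiability Hypothesis, cannot be decided on $n$-element structures in time $2^{O(n^{2-\varepsilon})}$ for any $\varepsilon>0$.
\end{proposition}

\begin{proof}
Take a formula with $m$ clauses of three literals each. By repeating clauses, we may assume that it has exactly $n^2$ literal occurrences, where $n=O(\sqrt m)$. Identify the occurrences with the cells of $[n]^2$. Let $\pi_1$ cyclically permute the occurrences of each variable, and let $\pi_2$ cyclically permute those of each clause.

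By K\H{o}nig's edge-coloring theorem, every permutation of $[n]^2$ is a composition of three permutations that preserve rows, columns and rows, respectively. These can be found in polynomial time. We store a row-preserving permutation $(x,y)\mapsto(x,z)$ in a ternary input relation $T$. The sentence
\[
\forall x\forall y\forall z\,\bigl(T(x,y,z)\to(R'(x,y)\leftrightarrow R(x,z))\bigr)
\]
says that $R'$ is the composition of $R$ with this permutation. Columns are treated symmetrically. With a constant number of quantified binary relations, we can therefore compose with $\pi_1$ and $\pi_2$.

Quantify a binary relation $R$ for the values of the variables, and require $R=R\circ\pi_1$. Let $R_0$ be the exclusive-or of $R$ with the input relation that marks the negated occurrences. Require $R_0\vee(R_0\circ\pi_2)\vee(R_0\circ\pi_2^2)$ in every cell. The resulting fixed sentence holds exactly when the formula is satisfiable. An algorithm as in the statement would solve 3-SAT in time $2^{O(m^{1-\varepsilon/2})}$.
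\end{proof}

\section{Conclusion}

We have shown that local threshold constraints, forests and weights on sparse parts of the solution never force a running time exponential in the number of vertices. For \textsc{Mixed Dominating Set}, and for every other problem covered by Theorem~\ref{thm:logic}, there is no smallest base $\alpha>1$ for running times $O^*(\alpha^n)$.

Two restrictions of Definition~\ref{def:lab} mark the limits of our argument. Allowing costs on all labels would include \textsc{Max Cut} in dense graphs. Allowing vertices to count modulo $2$ would include the decoding of general linear codes. We know of no subexponential algorithm for either problem. Our algorithms also use superpolynomial space to store the list $\mathcal L$, whereas the exact algorithm of \cite{DLP} uses polynomial space.

Finally, our results do not settle the complexity for treewidth. The proof in \cite{DLP} that $O^*(5^{tw})$ is optimal assumes the Strong ETH, which fails together with the ETH. Whether that bound can be improved remains open, as does the weaker pathwidth hypothesis of \cite{Lampis}.

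\end{document}
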